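\documentclass[10pt,a4paper,oneside,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\GG}{\mathbf G}
\newcommand{\RR}{\mathbf R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\oO}{\mathcal O}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sm}{\mathsf m}
\newcommand{\tf}{\mathfrak t}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\vir}{\mathrm{vir}}
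\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}

\title[Interlacing ideals and local curves]{Interlacing ideals and the stable pair invariants of local curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Monavari's theorem that the stable pair invariants of a local curve $\Tot_C(L_1\oplus L_2)$ are built from three universal series per Young diagram, and that these series become hook products on the anti-diagonal of the equivariant parameters. Universality follows from the exponential formula, applied to monomials in the diagonals of the powers of $C$. For the hook products, we identify the specialized invariants with virtual counts of chains of ideals on the surface $\Tot_C(L_1\otimes L_2)$ which interlace along copies of the zero section. Once the copies are moved into general position, the chains form a finite reduced scheme whose points can be listed.
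\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stable pair invariants of local curves}
Fix a connected smooth complex projective curve $C$ of genus $g$ and line bundles $L_1,L_2$ of degrees $k_1,k_2$ on it. The torus $\TT=(\BC^*)^2$ scales the two summands of $X=\Tot_C(L_1\oplus L_2)$. A \emph{stable pair} on $X$ is a pure one-dimensional sheaf $F$ with proper support, together with a section $\oO_X\to F$ whose cokernel is zero-dimensional \cite{PT}. Pairs of class $d[C]$, $d>0$, with $\chi(F)=n$ form a moduli space $P_n(X,d[C])$. Its $\TT$-fixed locus is proper, and virtual localization \cite{GP} defines
\[
\PT_d(X;q)=\sum_{n\in\BZ}q^n\int_{[P_n(X,d[C])^\TT]^\vir}e(-N^\vir)\ \in\ \BQ(s_1,s_2)(\!(q)\!),
\]
where $s_1,s_2$ are the equivariant parameters.

For a partition $\lambda=(\lambda_0\geq\lambda_1\geq\cdots)$, write $\overline\lambda$ for its conjugate and $h(\Box)$ for its hook lengths, and put $n(\lambda)=\sum_i i\lambda_i$. We give a new proof of the following theorem of Monavari \cite[Thm.~1.3]{Mon}.

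\begin{theorem}[Theorems \ref{thm:universal}, \ref{thm:antidiagonal}]\label{thm:main}
For each partition $\lambda$ there are invertible series $A_\lambda,B_\lambda,C_\lambda\in\BQ(s_1,s_2)\llbracket q\rrbracket$, independent of $(C,L_1,L_2)$, such that
\[
\PT_d(X;q)=\sum_{\lambda\vdash d}\bigl(q^{-|\lambda|}A_\lambda\bigr)^{g-1}\bigl(q^{-n(\lambda)}B_\lambda\bigr)^{k_1}\bigl(q^{-n(\overline\lambda)}C_\lambda\bigr)^{k_2}.
\]
Their coefficients have no pole along $s_1+s_2=0$, and
\begin{equation}\label{eq:hooks}
\begin{aligned}
A_\lambda(q,s_1,-s_1)&=(-s_1^2)^{|\lambda|}\prod_{\Box\in\lambda}h(\Box)^2,\\
B_\lambda(-q,s_1,-s_1)&=(-1)^{n(\lambda)}s_1^{-|\lambda|}\prod_{\Box\in\lambda}\frac{1-q^{h(\Box)}}{h(\Box)},\\
C_\lambda(-q,s_1,-s_1)&=(-1)^{n(\overline\lambda)}(-s_1)^{-|\lambda|}\prod_{\Box\in\lambda}\frac{1-q^{h(\Box)}}{h(\Box)}.
\end{aligned}
\end{equation}
\end{theorem}

\subsection{Earlier work}
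The Gromov--Witten and Donaldson--Thomas theories of local curves were solved by degeneration in \cite{BP,OP}. Monavari \cite{Mon} instead localized stable pair theory to double nested Hilbert schemes of $C$. He proved universality along the lines of \cite{EGL}, using disconnected curves and integration over products of Jacobians. He derived \eqref{eq:hooks} from a torus action on $\BP^1$. That derivation uses a vanishing property of the stable pair vertex \cite{MPT}, a sign analysis in the Calabi--Yau case, the enumeration of reversed plane partitions, and three inductive identities for Young diagrams.

In \cite{Mon2} he recovers the theorem as a limit of a $K$-theoretic formula involving the one-leg vertex. Schimpf \cite{Sch} expresses the three series through Bethe roots, and observes that the limit $s_1+s_2\to0$ is hard to extract from his formulas. Dinkins and Smirnov \cite{DS} prove a closely related hook product for quasimaps, using vertex operators and the Pieri rule for Macdonald polynomials. The proof below needs no Jacobians, no vertex, no symmetric functions and no count of reversed plane partitions.

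\subsection{Proof of the main theorem}
Sections \ref{sec:nested} and \ref{sec:pairs} describe the fixed locus, its ambient space and its virtual class. This material is due to \cite{Mon}, building on \cite{KT}, and we reprove the part that we use. Two arguments follow.

For universality (Section \ref{sec:universal}) we pull the localized integrals back to Cartesian powers $C^m$ and expand the integrands in the diagonals. Each monomial defines a graph, and taking the logarithm of the generating series retains only the connected graphs. A connected monomial integrates to $0$, $2-2g$, $k_1$ or $k_2$, so the logarithm is linear in $(g-1,k_1,k_2)$. This is the cluster expansion of statistical mechanics. Decompositions of this kind were applied to Hilbert schemes by Li \cite{Li} and Rennemo \cite{Ren}, and connected monomials in diagonals appear in \cite{Ran}.

For \eqref{eq:hooks} (Sections \ref{sec:restriction} and \ref{sec:surface}) we assemble the divisors on each diagonal of $\lambda$ into one ideal on the surface $S=\Tot_C(L_1\otimes L_2)$. Neighbouring ideals interlace along the zero section. Up to sign and normalization, the specialized invariants are virtual counts of such chains of ideals. There is one interlacing condition for each step in the boundary of $\lambda$, and each condition can be moved to its own translate of the zero section. A box of $\lambda$ singles out two steps, hence two curves, and these meet in $k_1+k_2$ points. For general translates, a chain is just a subset of the points obtained in this way, so each box contributes a factor $(1\pm q^{h(\Box)})^{k_1+k_2}$.

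When $\lambda$ is a single box, this count is the intersection of the symmetric products of two curves in $S^{[n]}$, studied by Grojnowski \cite{Gro} and Nakajima \cite[Ch.~9]{Nak}. Slicing along diagonals comes from Okounkov--Reshetikhin \cite{OR}. Moving the curves takes the place of the commutation of vertex operators in \cite{OR,DS}.

\subsection*{Conventions}
Schemes are of finite type over $\BC$, and cohomology has rational coefficients. Let $\tf_1,\tf_2$ be the standard characters of $\TT$, so that $s_i=c_1(\tf_i)$. We set
\[
\sL_i=L_i\otimes\tf_i,\qquad \sL=\sL_1\sL_2,\qquad \Lambda=(1-\sL_1)(1-\sL_2),\qquad \hbar=s_1+s_2,\qquad k=k_1+k_2 .
\]
The normal bundle of $C\subset X$ is $\sL_1\oplus\sL_2$. Bundle projections to $C$ are called $p$, projections $C\times B\to B$ are called $\pi$, and pullbacks are omitted. We work in the equivariant $K$-theory of perfect complexes, with duality $\xi\mapsto\xi^*$. The degree of a class on $C\times B$ is taken along $C$. The equivariant Euler class $e$ is multiplicative, and $e(\xi\otimes\tf)=\sum_i c_i(\xi)\,c_1(\tf)^{\rk\xi-i}$ for $\xi$ of weight zero and $\tf$ a non-trivial character.

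\section{Double nested Hilbert schemes}\label{sec:nested}

\subsection{Young diagrams}
We identify $\lambda\vdash d$ with the set of boxes $(i,j)\in\BZ^2_{\geq0}$ with $j<\lambda_i$. A box has arm $a=\lambda_i-j-1$, leg $l=\overline\lambda_j-i-1$ and hook length $h=a+l+1$. Summing over the boxes gives $\sum l=\sum i=n(\lambda)$ and $\sum a=\sum j=n(\overline\lambda)$. Put
\[
O=\sum_{(i,j)\in\lambda}\sL_1^{-i}\sL_2^{-j}.
\]
The classical formula for the tangent weights of the Hilbert scheme of the plane \cite[Prop.~5.8]{Nak} is the following identity of Laurent polynomials in $\sL_1,\sL_2$:
\begin{equation}\label{eq:armleg}
\Theta^\circ:=O+\sL O^*-\Lambda OO^*=\sum_{\Box\in\lambda}\bigl(\sL_1^{l+1}\sL_2^{-a}+\sL_1^{-l}\sL_2^{a+1}\bigr).
\end{equation}

For $c\in\BZ$, let $(i_c,j_c)$ be the first point of $\BZ^2_{\geq0}\setminus\lambda$ on the diagonal $j-i=c$. These points trace the boundary of $\lambda$. The \emph{step} $c$, from $(i_{c-1},j_{c-1})$ to $(i_c,j_c)$, is either $(0,1)$ or $(-1,0)$. We put $\varepsilon_c=1$ in the first case and $\varepsilon_c=0$ in the second, and define
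\[
\eta_c=\varepsilon_{c+1}-\varepsilon_c,\qquad \mu_c=\sL_1^{i_c}\sL_2^{j_c}.
\]

\begin{lemma}\label{lem:young}
\textup{(i)} The boxes of $\lambda$ correspond bijectively to the pairs $\alpha<\beta$ with $\varepsilon_\alpha=1$ and $\varepsilon_\beta=0$. Such pairs satisfy $-d<\alpha<\beta\leq d$, and $h(\Box)=\beta-\alpha$.

\textup{(ii)} The class $\Xi:=1-\Lambda O^*$ equals $\sum_c\eta_c\mu_c$.
\end{lemma}
\begin{proof}
(i) The steps with $\varepsilon=1$ are $\alpha=j+1-\overline\lambda_j$ for $j\geq0$, and those with $\varepsilon=0$ are $\beta=\lambda_i-i$ for $i\geq0$. The difference $\beta-\alpha$ is the hook length if $(i,j)\in\lambda$, and is negative otherwise.

(ii) Both sides are $1$ for the empty diagram. Adding the box $(i_c,j_c)$ changes $(\varepsilon_c,\varepsilon_{c+1})$ from $(0,1)$ to $(1,0)$ and replaces $\mu_c$ by $\sL\mu_c$. It therefore adds $(\sL_1+\sL_2-1-\sL)\mu_c$ to both sides.
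\end{proof}

\subsection{Perfect obstruction theories}
We use three general facts.
\begin{enumerate}
\item[(V1)] Let $Y,H$ be smooth, quasi-projective and of pure dimension, and let $f\colon Y\to H\times H$ be a morphism. The preimage $W=f^{-1}(\Delta)$ of the diagonal has a perfect obstruction theory with $T^\vir=T_Y-T_H$, equivariant if $f$ is. Its virtual class is $\Delta^![Y]$ \cite[\S6]{BF}, which pushes forward to $f^*[\Delta]\cap[Y]$.

Suppose that $\dim Y=\dim H$. If $W$ is finite and reduced, then $\deg[W]^\vir=\#W$ \cite[Prop.~7.1]{Ful}. If $f$ varies in a family over $\BA^1$ and the resulting family of schemes $W$ is proper over $\BA^1$, then $\deg[W]^\vir$ is constant \cite[\S10.2]{Ful}.
\item[(V2)] The virtual class of a projective scheme depends only on the scheme and on the $K$-theory class $T^\vir$ \cite[Thm.~4.6]{Sie}.
\item[(V3)] Let a torus act on a scheme $W$ which has an equivariant perfect obstruction theory and an equivariant embedding in a smooth quasi-projective scheme. The fixed locus $W'$ inherits a perfect obstruction theory with tangent class $(T^\vir|_{W'})^\fix$. If $W$ is projective of virtual dimension $0$, then $\deg[W]^\vir=\int_{[W']^\vir}e(-N^\vir)$, where $N^\vir=(T^\vir|_{W'})^\mov$ \cite{GP}.
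\end{enumerate}

\subsection{Points on curves}\label{sec:arrows}
A \emph{reversed plane partition} of shape $\lambda$ is a tuple $\bn=(n_\Box)_{\Box\in\lambda}$ of non-negative integers, weakly increasing in $i$ and in $j$. Put $|\bn|=\sum n_\Box$. The \emph{double nested Hilbert scheme} $C^{[\bn]}$ represents tuples of relative effective divisors $Z_\Box$ on $C$, of degrees $n_\Box$, which are weakly increasing in $i$ and in $j$.

Draw an arrow from each box $(i,j)$ to each of $(i+1,j)$ and $(i,j+1)$ that lies in $\lambda$, and add one initial arrow ending at $(0,0)$. Call $(i,j)\in\lambda$ \emph{inner} if $i,j\geq1$. Inner boxes receive two arrows and the others receive one, so
\begin{equation}\label{eq:count}
\#\{\text{arrows}\}-\#\{\text{inner boxes}\}=d.
\end{equation}
To an arrow $\rho\colon\Box\to\Box'$ attach the effective divisor $D_\rho=Z_{\Box'}-Z_\Box$, and to the initial arrow attach $Z_{00}$. Let $m_\rho=\deg D_\rho$. An inner box $(i,j)$ has two \emph{sides}, namely the two paths from $(i-1,j-1)$ to $(i,j)$. Over any base, a tuple $(D_\rho)$ comes from a tuple $(Z_\Box)$ exactly when its sums along the two sides of each inner box agree, and $(Z_\Box)$ is then unique. Taking these sums defines a map between products of symmetric powers,
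\begin{equation}\label{eq:ambient}
f\colon Y_\bn\to H_\bn\times H_\bn,\qquad Y_\bn=\prod_\rho C^{(m_\rho)},\qquad H_\bn=\prod_{(i,j)\text{ inner}}C^{(n_{ij}-n_{i-1,j-1})},
\end{equation}
with $C^{[\bn]}=f^{-1}(\Delta)$. Thus $C^{[\bn]}$ is projective, and (V1) gives it a class $[C^{[\bn]}]^\vir$. The tangent bundle of $C^{(m)}$ is $\pi_*\oO_D(D)=\RR\pi_*(\oO(D)-1)$, where $D$ is the universal divisor. By \eqref{eq:count},
\begin{equation}\label{eq:Tnested}
T^\vir_{C^{[\bn]}}=\RR\pi_*\Bigl(\sum_\rho\oO(D_\rho)-\sum_{(i,j)\text{ inner}}\oO(Z_{ij}-Z_{i-1,j-1})-d\Bigr).
\end{equation}

\section{Moduli space of stable pairs}\label{sec:pairs}

\subsection{The fixed locus}
\begin{prop}\label{prop:fixed}
The scheme $P_n(X,d[C])^\TT$ is the disjoint union of the $C^{[\bn]}$, where $\bn$ has shape $\lambda\vdash d$ and
\[
n=|\bn|+d(1-g)-k_1n(\lambda)-k_2n(\overline\lambda).
\]
On $C^{[\bn]}$, the universal sheaf pushes forward along $p$ to
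\[
V=\bigoplus_{(i,j)\in\lambda}\oO(Z_{ij})\,\sL_1^{-i}\sL_2^{-j}.
\]
\end{prop}
\begin{proof}
Consider a family of fixed pairs over a connected base $B$. Stable pairs have no automorphisms, so $F$ is equivariant with invariant section. Since $p$ is affine, the pair amounts to a map of graded $p_*\oO_X$-modules
\[
p_*\oO_X=\bigoplus_{i,j\geq0}\sL_1^{-i}\sL_2^{-j}\longrightarrow p_*F=\bigoplus_{i,j\in\BZ}F_{ij}\,\sL_1^{-i}\sL_2^{-j},
\]
where the $F_{ij}$ are coherent on $C\times B$, flat over $B$ and almost all zero.

Over a point of $B$, each $F_{ij}$ is torsion-free by purity, and the map is generically onto. Hence either $F_{ij}=0$, or $i,j\geq0$ and $F_{ij}$ is a line bundle with a section that is non-zero on every fibre. In the latter case $F_{ij}=\oO(Z_{ij})$ for a relative effective divisor $Z_{ij}$. The module structure consists of maps $F_{ij}\to F_{i+1,j}$ and $F_{ij}\to F_{i,j+1}$ which preserve the sections. Such maps exist exactly when the non-zero $F_{ij}$ fill a Young diagram and the divisors increase, and they are then unique. Conversely, every family of increasing divisors gives a flat family of fixed stable pairs in this way. Riemann--Roch computes $n$.
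\end{proof}

\subsection{The virtual tangent bundle}
The next lemma will serve both for $X$ and for surfaces. Write $\chi(-,-)$ for the class of $\RR\mathcal{H}om$ pushed forward to the base, and set
\[
\tau(F)=\chi(\oO,F)+\chi(F,\oO)-\chi(F,F).
\]
On a compactification, this is $\chi(\oO,\oO)-\chi(\mathbb I,\mathbb I)$ for $\mathbb I=[\oO\to F]$. For the universal stable pair, it is therefore the virtual tangent class \cite[\S2]{PT}. For the structure sheaf of the universal subscheme of a smooth surface, it is the tangent bundle of the Hilbert scheme of points \cite[Prop.~2.2]{EGL}.

\begin{lemma}\label{lem:koszul}
Let $\mathsf E$ be an equivariant bundle of rank $r$ on $C$. Let $F$ be an equivariant sheaf on $\Tot(\mathsf E)\times B$, with a finite filtration whose quotients are pushforwards of perfect sheaves on the zero section. If $Q=[p_*F]$, then
\[
\tau(F)=\RR\pi_*\Bigl(Q+(-1)^r\det\mathsf E\cdot Q^*-\sum_i(-1)^i{\textstyle\bigwedge^i}\mathsf E\cdot QQ^*\Bigr).
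\]
\end{lemma}
\begin{proof}
Let $\iota$ be the zero section. Its Koszul resolution gives
\[
\chi(\iota_*U,\oO)=(-1)^r\RR\pi_*(\det\mathsf E\cdot U^*),\qquad
\chi(\iota_*U,\iota_*U')=\sum_i(-1)^i\RR\pi_*({\textstyle\bigwedge^i}\mathsf E\cdot U^*U').
\]
The lemma follows because $\chi$ is additive in each variable.
\end{proof}

The lemma applies to a fixed stable pair, filtered by $i+j$. So the virtual tangent class of $P_n(X,d[C])$ restricts on $C^{[\bn]}$ to $\RR\pi_*\Theta$, where
\begin{equation}\label{eq:Theta}
\Theta=V+\sL V^*-\Lambda VV^*.
\end{equation}
The $\TT$-fixed part of $\Theta$ is the class in parentheses in \eqref{eq:Tnested}. Indeed, $V$ gives the initial arrow, $(\sL_1+\sL_2)VV^*$ gives the other arrows, $-\sL VV^*$ gives the inner boxes, $-VV^*$ gives $-d$, and $\sL V^*$ gives nothing. By (V2), the virtual class induced on the fixed locus is $[C^{[\bn]}]^\vir$. Hence
\begin{equation}\label{eq:PTsum}
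\PT_d(X;q)=\sum_{\lambda\vdash d}q^{d(1-g)-k_1n(\lambda)-k_2n(\overline\lambda)}\sum_{\bn}q^{|\bn|}\sP_\bn,
\qquad
\sP_\bn=\int_{[C^{[\bn]}]^\vir}e(-\RR\pi_*\Theta^\mov).
\end{equation}
From now on $\lambda\vdash d$ is fixed, and $\bn$ ranges over the reversed plane partitions of shape $\lambda$.

\section{Universality}\label{sec:universal}

\subsection{The leading term}
For $\bn=\mathbf 0$, the scheme $C^{[\bn]}$ is a point and $\Theta=\Theta^\circ$. As in \cite{Mon2}, we read off its contribution from \eqref{eq:armleg}. For a box of $\lambda$, put $w=(l+1)s_1-as_2$ and $w'=(a+1)s_2-ls_1$. Riemann--Roch gives
\begin{equation}\label{eq:leading}
\sP_{\mathbf 0}=\prod_{\Box\in\lambda}(ww')^{g-1}\Bigl(\frac{(w')^{l}}{w^{l+1}}\Bigr)^{k_1}\Bigl(\frac{w^{a}}{(w')^{a+1}}\Bigr)^{k_2}.
\end{equation}
We normalize the generating series by setting $\sZ_\lambda=\sum_\bn q^{|\bn|}\,\sP_\bn/\sP_{\mathbf 0}$.

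\subsection{Universal expression}
\begin{theorem}\label{thm:universal}
There are $\mathsf a_\lambda,\mathsf b_\lambda,\mathsf c_\lambda\in q\,\BQ(s_1,s_2)\llbracket q\rrbracket$, depending only on $\lambda$, such that
\[
\log\sZ_\lambda=(g-1)\,\mathsf a_\lambda+k_1\mathsf b_\lambda+k_2\mathsf c_\lambda .
\]
Consequently, the first formula of Theorem \ref{thm:main} holds with
\begin{equation}\label{eq:ABC}
A_\lambda=\exp(\mathsf a_\lambda)\prod_{\Box\in\lambda}ww',\qquad
B_\lambda=\exp(\mathsf b_\lambda)\prod_{\Box\in\lambda}\frac{(w')^{l}}{w^{l+1}},\qquad
C_\lambda=\exp(\mathsf c_\lambda)\prod_{\Box\in\lambda}\frac{w^{a}}{(w')^{a+1}}.
\end{equation}
\end{theorem}
\begin{proof}
The second assertion follows from the first by \eqref{eq:PTsum} and \eqref{eq:leading}.

\smallskip\noindent\textbf{Step I: passing to $C^m$.}
For each box, choose a path to it that begins with the initial arrow. Summing the $D_\rho$ along this path extends $Z_\Box$, and hence $\Theta$, to $C\times Y_\bn$. Then $\Theta^\mov$ is a signed sum $\sum\pm G$ of line bundles
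\[
G=\oO\Bigl(\sum_\rho b_\rho D_\rho\Bigr)\sL_1^u\sL_2^v,\qquad b_\rho\in\{0,1,-1\},\quad (u,v)\neq(0,0),
\]
and the list of signs and exponents depends only on $\lambda$. By (V1),
\begin{equation}\label{eq:integrand}
\frac{\sP_\bn}{\sP_{\mathbf 0}}=\int_{Y_\bn}f^*[\Delta]\cdot\prod_G e\bigl(\RR\pi_*(G-\sL_1^u\sL_2^v)\bigr)^{\mp1}.
\end{equation}

Let $m=\sum_\rho m_\rho$ and $[m]=\{1,\dots,m\}$. Let $\gamma$ be a colouring of $[m]$ by arrows which uses each $\rho$ exactly $m_\rho$ times. Adding up the points of each colour gives a map $C^m\to Y_\bn$ of degree $\prod m_\rho!$, and there are $m!/\prod m_\rho!$ such colourings. So we may compute \eqref{eq:integrand} by pulling back to $C^m$, summing over $\gamma$ and dividing by $m!$.

For $x\neq y$ in $[m]$, let $\delta_{xy}\in H^2(C^m)$ be the class of the corresponding diagonal. Let $\delta_{xx}$, $\ell_{1,x}$, $\ell_{2,x}$ be the first Chern classes of $T_C$, $L_1$, $L_2$ on the factor $x$. We express both parts of the integrand in these classes.

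The diagonal of $C^{(r)}$ pulls back to the sum of the graphs of the $r!$ permutations in $C^r\times C^r$. Define a \emph{matching} $\phi$ of $\gamma$ to be a choice, for each inner box, of a bijection between the elements coloured by its first side and those coloured by its second side. Then $f^*[\Delta]$ pulls back to $\sum_\phi\delta^\phi$, where $\delta^\phi$ is the product of the $\delta_{xy}$ over all matched pairs.

Let $\Sigma_x\subset C\times C^m$ be the $x$-th tautological section and put $b_x=b_{\gamma(x)}$. We pass from $\sL_1^u\sL_2^v$ to $G$ by twisting successively by $b_1\Sigma_1,\dots,b_m\Sigma_m$. Every line bundle $G'$ satisfies $\RR\pi_*(G'-G'(-\Sigma_x))=G'|_{\Sigma_x}$, and $c_1(\oO(\Sigma_y)|_{\Sigma_x})=\delta_{xy}$. Hence $e(\RR\pi_*(G-\sL_1^u\sL_2^v))$ pulls back to
\begin{equation}\label{eq:factor}
\prod_x\Bigl(u(s_1+\ell_{1,x})+v(s_2+\ell_{2,x})+\frac{1+b_x}{2}\,\delta_{xx}+\sum_{y<x}b_y\delta_{xy}\Bigr)^{b_x}.
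\end{equation}
Let $\Phi_\gamma$ be the product over $G$ of these expressions, with the exponents $\mp1$ of \eqref{eq:integrand}.

\smallskip\noindent\textbf{Step II: factorization.}
Now treat $\delta_{xy}=\delta_{yx}$ and $\ell_{i,x}$ as independent variables, and expand \eqref{eq:factor} as a power series in them over $\BQ(s_1,s_2)$. The definitions make sense for any finite totally ordered set $U$ in place of $[m]$. An arbitrary colouring $\gamma$ of $U$ admits a matching exactly when its multiplicities $m_\rho$ come from a reversed plane partition, which we call $\bn(\gamma)$. Put
\[
\Psi_U=\sum_{(\gamma,\phi)}q^{|\bn(\gamma)|}\,\delta^\phi\,\Phi_\gamma,
\]
the sum being over all colourings of $U$ with a matching. This series does not depend on $(C,L_1,L_2)$, and Step I says that
\[
\sZ_\lambda=\sum_{m\geq0}\frac1{m!}\int_{C^m}\Psi_{[m]}.
\]
The sum converges $q$-adically because $|U|\leq2|\bn(\gamma)|$.

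Suppose that $U=U'\sqcup U''$, and set $\delta_{xy}=0$ for all $x\in U'$, $y\in U''$. A pair $(\gamma,\phi)$ survives only if it is the union of a pair on $U'$ and a pair on $U''$. For such a union, $|\bn(\gamma)|$ is additive, while $\delta^\phi$ and \eqref{eq:factor} are multiplicative. So the substitution turns $\Psi_U$ into $\Psi_{U'}\Psi_{U''}$.

\smallskip\noindent\textbf{Step III: connected monomials.}
To a monomial attach the graph on $U$ in which $x\neq y$ are joined when $\delta_{xy}$ occurs. Let $\Psi_U^{\rm conn}$ be the part of $\Psi_U$ with connected graph. By Step II, the part of $\Psi_U$ whose graph has components $U_1,\dots,U_r$ is $\prod_i\Psi^{\rm conn}_{U_i}$. Its integral is the product of the integrals over the $C^{U_i}$. The exponential formula \cite[Cor.~5.1.6]{Sta} therefore gives
\[
\log\sZ_\lambda=\sum_{m\geq1}\frac1{m!}\int_{C^m}\Psi^{\rm conn}_{[m]}.
\]
Only monomials of degree $m$ contribute to the $m$-th integral. A connected one is the product of the $m-1$ variables of a spanning tree and one further variable. The tree gives the class of the small diagonal $C\subset C^m$, on which the further variable has degree $2-2g$, $k_1$ or $k_2$. This proves the theorem.
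\end{proof}

\section{The anti-diagonal restriction}\label{sec:restriction}

Say that $\tf_1^u\tf_2^v$ has \emph{charge} $u-v$, and write $\xi_r$ for the part of charge $r$ of a class $\xi$. A character of charge $r$ has weight $rs_1$ at $\hbar=0$, and a character of charge $0$ has weight in $\BZ\hbar$. We show that the non-zero charges contribute only a sign to $\sP_\bn/\sP_{\mathbf 0}$ at $\hbar=0$. Define the \emph{diagonal sums} of $\bn$ and its charge zero integral by
\[
N_c=\sum_{j-i=c}n_{ij},\qquad \sm_\bn=\int_{[C^{[\bn]}]^\vir}e(-\RR\pi_*\Theta_0^\mov).
\]

\begin{prop}\label{prop:limit}
The integral $\sm_\bn$ is a rational number. The ratio $\sP_\bn/\sP_{\mathbf 0}$ has no pole along $\hbar=0$, and its value there is $\sm_\bn\prod_c(-1)^{(1+\eta_c)N_c}$.
\end{prop}
\begin{proof}
Write $V=O+R$, so that $R_c$ has rank $0$ and degree $N_c$. Since $\sL\Lambda^*=\Lambda$, formula \eqref{eq:Theta} expands to
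\begin{equation}\label{eq:expand}
\Theta=\Theta^\circ+\Xi R+\sL(\Xi R)^*-\Lambda RR^*.
\end{equation}
Let $\nu_r=\deg(\Xi R)_r$. The class $\Xi$ has rank $1$, so $\sum_r\nu_r=|\bn|$. Since $\mu_c$ has charge $-c$, Lemma \ref{lem:young}(ii) gives $\nu_0=\sum_c\eta_cN_c$. A product of two classes of rank $0$ on a curve has degree $0$, so Riemann--Roch yields
\begin{equation}\label{eq:ranks}
\rk\RR\pi_*\Theta_r=\rk\RR\pi_*\Theta^\circ_r+\nu_r-\nu_{-r}.
\end{equation}

The charges in \eqref{eq:armleg} are $\pm h(\Box)$, so $\Theta_0^\circ=0$ and $\RR\pi_*\Theta_0$ has rank $0$. Thus the rank of $-\RR\pi_*\Theta_0^\mov$ is the virtual dimension $v$ of $C^{[\bn]}$, and
\[
e(-\RR\pi_*\Theta_0^\mov)=\sum_{i\geq0}\hbar^{v-i}\omega_i,\qquad \omega_i\in H^{2i}(C^{[\bn]},\BQ).
\]
Terms with $i>v$ vanish against the virtual class, and $\sm_\bn$ is the integral of $\omega_v$.

The remaining factor $\sP_{\mathbf 0}^{-1}\prod_{r\neq0}e(-\RR\pi_*\Theta_r)$ of the integrand of $\sP_\bn/\sP_{\mathbf 0}$ has no pole along $\hbar=0$. Hence the integral has none. At $\hbar=0$ only $\omega_v$ survives, so the remaining factor may be replaced by its component in $H^0$. By \eqref{eq:ranks}, this component is
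\[
\prod_{r\neq0}(rs_1)^{\nu_{-r}-\nu_r}=\prod_{r>0}(-1)^{\nu_r+\nu_{-r}}=(-1)^{|\bn|-\nu_0}.\qedhere
\]
\end{proof}

\section{Surface computations}\label{sec:surface}

In this section $C=\BP^1$, and $k\geq0$ is even. We restrict all actions to the diagonal subtorus $\GG\cong\BC^*$ of $\TT$. Then $\sL$ has a square root $\widetilde\sL$ of weight one, and squaring gives a double cover
\[
\widetilde S=\Tot(\widetilde\sL)\longrightarrow S=\Tot(\sL),
\]
whose covering involution is $-1\in\GG$. Recall that the Hilbert scheme of $n$ points on a smooth surface is smooth of dimension $2n$, and is proper over the symmetric product \cite{Fog}.

\subsection{Interlacing ideals}
Let $\Gamma\subset S$ be the graph of a section of $L_1\otimes L_2$. For ideals $I,J\subset\oO_S$ of finite colength, write
\[
I\succ_\Gamma J\qquad\text{if}\qquad I\cdot\oO_S(-\Gamma)\subset J\subset I.
\]
This is a closed condition in flat families, and it forces $I=J$ away from $\Gamma$. Let $E_{n,m}\subset S^{[n]}\times S^{[m]}$ be the subscheme of pairs with $I\succ_CJ$, where $C$ is the zero section.

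A $\GG$-fixed family of ideals has the form $I=\bigoplus_{r\geq0}\oO(-D^I_r)\sL^{-r}$, for relative effective divisors $D_0^I\geq D_1^I\geq\cdots$ on $C$ which are eventually zero. For such families,
\begin{equation}\label{eq:interlace}
I\succ_CJ\iff D_0^J\geq D_0^I\geq D_1^J\geq D_1^I\geq\cdots.
\end{equation}
Put $Q_I=[p_*(\oO_S/I)]=\sum_r(1-\oO(-D_r^I))\sL^{-r}$. On the fixed locus, Lemma \ref{lem:koszul} gives
\begin{equation}\label{eq:THilb}
T_{S^{[n]}}=\RR\pi_*\bigl(Q_I-\sL Q_I^*-(1-\sL)Q_IQ_I^*\bigr).
\end{equation}
The next proof uses the familiar passage from parabolic sheaves to equivariant sheaves on a cyclic cover; cf.\ \cite{Bis}.

\begin{lemma}\label{lem:E}
The scheme $E_{n,m}$ is smooth of pure dimension $n+m$, or empty. On its $\GG$-fixed locus,
\begin{equation}\label{eq:TE}
T_{E_{n,m}}=\RR\pi_*\bigl(Q_J-\sL Q_I^*-Q_IQ_I^*-Q_JQ_J^*+Q_IQ_J^*+\sL Q_JQ_I^*\bigr).
\end{equation}
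\end{lemma}
\begin{proof}
The ideals of $\oO_{\widetilde S}=\oO_S\oplus\oO_S\widetilde\sL^{-1}$ invariant under the involution are the sums $J\oplus I\widetilde\sL^{-1}$ with $I\succ_CJ$, and the same holds in flat families. So $E_{n,m}$ is open and closed in the fixed scheme of the involution on $\widetilde S^{[n+m]}$. It is therefore smooth, and its tangent bundle is the invariant part of that of $\widetilde S^{[n+m]}$. Apply \eqref{eq:THilb} to $\widetilde S$, with $\widetilde\sL$ and $Q_J+\widetilde\sL^{-1}Q_I$ in place of $\sL$ and $Q_I$. The terms of even weight are \eqref{eq:TE}.

The classes $Q_I,Q_J$ have rank $0$ and degrees $n,m$, so \eqref{eq:TE} has rank $n+m$. Finally, every component of $E_{n,m}$ contains a $\GG$-fixed point. Indeed, when the fibres of $\widetilde S$ are scaled to zero, each point has a limit by properness over the symmetric product.
\end{proof}

Fix non-negative integers $\bN=(N_c)_{|c|\leq d}$ with $N_{\pm d}=0$. Choose sections $\sigma=(\sigma_c)_{-d<c\leq d}$ of $L_1\otimes L_2$, and let $\Gamma_c\subset S$ be their graphs.

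\begin{definition}
Let $M_\bN(\sigma)\subset\prod_{|c|\leq d}S^{[N_c]}$ be the closed subscheme of chains $(I_c)$ such that, for $-d<c\leq d$,
\[
I_{c-1}\succ_{\Gamma_c}I_c\quad\text{if }\varepsilon_c=1,\qquad\qquad I_c\succ_{\Gamma_c}I_{c-1}\quad\text{if }\varepsilon_c=0.
\]
\end{definition}

Let $E_c$ be $E_{N_{c-1},N_c}$ if $\varepsilon_c=1$ and $E_{N_c,N_{c-1}}$ if $\varepsilon_c=0$. Put
\[
Y=\prod_{-d<c\leq d}E_c,\qquad H=\prod_{|c|<d}S^{[N_c]}.
\]
Both are smooth of dimension $2\sum_cN_c$, unless $Y$ is empty. Translate the pair in $E_c$ along the fibres of $S$ by $\sigma_c$, which carries $C$ to $\Gamma_c$. For each $|c|<d$, the translated pairs from $E_c$ and $E_{c+1}$ each contain an ideal of index $c$. Recording both defines a map $f_\sigma\colon Y\to H\times H$ with $f_\sigma^{-1}(\Delta)=M_\bN(\sigma)$. So (V1) gives $M_\bN(\sigma)$ a virtual class of dimension $0$.

\begin{lemma}\label{lem:deform}
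The scheme $M_\bN(\sigma)$ is projective, and $\deg[M_\bN(\sigma)]^\vir$ does not depend on $\sigma$.
\end{lemma}
\begin{proof}
We have $I_{-d}=\oO_S$, and consecutive ideals agree away from the graphs. So every $\oO_S/I_c$ is supported on the union of the graphs. As $t$ varies in $\BA^1$, the graphs of the $t\sigma_c$ form a family which is proper over $\BA^1$. Hence so do the schemes $M_\bN(t\sigma)$, by properness over the symmetric products. Now apply (V1).
\end{proof}

We compute this degree for two choices of $\sigma$.

\subsection{Case I: the zero section}
\begin{prop}\label{prop:zero}
We have $\deg[M_\bN(0)]^\vir=\sum_\bn\sm_\bn$, where $\bn$ runs over the reversed plane partitions of shape $\lambda$ with diagonal sums $\bN$.
\end{prop}
\begin{proof}
The map $f_0$ is $\GG$-equivariant, so we can localize.

\smallskip\noindent\textbf{Step I: the fixed locus.}
Given a fixed family of chains, place the divisor $D_r^{I_c}$ at the lattice point $(i_c-r-1,\,j_c-r-1)$. This fills the points $(i,j)$ with $|j-i|\leq d$ that lie in $\lambda$ or have a negative coordinate. By \eqref{eq:interlace}, the chain conditions say exactly that the divisors increase weakly in $i$ and in $j$. The divisors vanish on the diagonals $\pm d$. They therefore vanish at all points with a negative coordinate, as one sees by increasing the other coordinate. What remains is a family in some $C^{[\bn]}$, and extension by zero is the inverse construction. Thus $M_\bN(0)^\GG=\bigsqcup_\bn C^{[\bn]}$ as schemes.

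\smallskip\noindent\textbf{Step II: the tangent class.}
Write $Q_c=Q_{I_c}$. For the step $c$, let $I\succ_CJ$ be its two ideals and put $\Pi_c=Q_IQ_J^*+\sL Q_JQ_I^*$. In the steps $c$ and $c+1$, the ideal $I_c$ plays the role of $J$ a total of $1-\eta_c$ times, and that of $I$ a total of $1+\eta_c$ times. Summing \eqref{eq:TE} over the steps and subtracting \eqref{eq:THilb} for each $c$, we get
\begin{equation}\label{eq:TM}
T_Y-T_H=\RR\pi_*\sum_c\bigl(-\eta_c(Q_c+\sL Q_c^*)-(1+\sL)Q_cQ_c^*+\Pi_c\bigr).
\end{equation}

We compare this with the charge zero part of \eqref{eq:expand}. By Step I,
\[
R_c=\sum_r\bigl(\oO(D_r^{I_c})-1\bigr)\mu_c^{-1}\sL^{r+1}=-\sL\mu_c^{-1}Q_c^*.
\]
By Lemma \ref{lem:young}(ii), the terms $\Xi R+\sL(\Xi R)^*$ contribute $-\sum_c\eta_c(\sL Q_c^*+Q_c)$. The term $-\Lambda RR^*$ contributes
\[
\sum_c\bigl(-(1+\sL)R_cR_c^*+\sL_1R_{c-1}R_c^*+\sL_2R_cR_{c-1}^*\bigr).
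\]
Here $R_cR_c^*=Q_cQ_c^*$ and $R_{c-1}R_c^*=(\mu_c/\mu_{c-1})\,Q_{c-1}^*Q_c$. The ratio $\mu_c/\mu_{c-1}$ is $\sL_2$ if $\varepsilon_c=1$ and $\sL_1^{-1}$ if $\varepsilon_c=0$. In both cases the last two terms add up to $\Pi_c$. Since $\Theta_0^\circ=0$, we conclude that \eqref{eq:TM} equals $\RR\pi_*\Theta_0$.

Restriction to $\GG$ is injective on the characters of charge $0$, so it preserves the fixed and moving parts of $\Theta_0$. By (V2), the virtual class induced on $C^{[\bn]}$ is again $[C^{[\bn]}]^\vir$. Its contribution in (V3) is therefore $\sm_\bn$.
\end{proof}

\subsection{Case II: general sections}
Since $L_1\otimes L_2=\oO_{\BP^1}(k)$ with $k\geq0$, we can choose $\sigma$ so that any two graphs meet transversally in $k$ points and no three have a common point.

\begin{prop}\label{prop:general}
For such $\sigma$, the schemes $M_\bN(\sigma)$ are finite and reduced, and
\[
\sum_\bN\#M_\bN(\sigma)\prod_cz_c^{N_c}=\prod_{\substack{\alpha<\beta\\ \varepsilon_\alpha=1,\ \varepsilon_\beta=0}}\bigl(1+z_\alpha z_{\alpha+1}\cdots z_{\beta-1}\bigr)^k.
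\]
\end{prop}
\begin{proof}
The open sets $S_{\alpha\beta}=S\setminus\bigcup_{c\neq\alpha,\beta}\Gamma_c$, for $-d<\alpha<\beta\leq d$, cover $S$. Consider a family of chains over a connected base $B$. On $S_{\alpha\beta}\times B$ the ideal can change only at the steps $\alpha$ and $\beta$. So there $I_c=\oO$ for $c<\alpha$ and for $c\geq\beta$, while the $I_c$ with $\alpha\leq c<\beta$ are all equal to one ideal $I$.

If $\varepsilon_\alpha=0$ or $\varepsilon_\beta=1$, one of the two conditions includes $\oO\subset I$, so $I=\oO$. Otherwise the two conditions say that $I$ contains the ideals of $\Gamma_\alpha$ and of $\Gamma_\beta$. Then $I$ defines a $B$-flat closed subscheme of $(\Gamma_\alpha\cap\Gamma_\beta)\times B$, which is a disjoint union of $k$ copies of $B$. Such a subscheme is a union of some of the copies.

Thus every family is constant, and is determined by a subset of $\Gamma_\alpha\cap\Gamma_\beta$ for each pair $\alpha<\beta$ with $\varepsilon_\alpha=1$ and $\varepsilon_\beta=0$. These intersections are disjoint, so every choice of subsets gives a chain. A chosen point adds $1$ to each of $N_\alpha,\dots,N_{\beta-1}$.
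\end{proof}

\section{Summing up}

\begin{theorem}\label{thm:antidiagonal}
The coefficients of the series \eqref{eq:ABC} have no pole along $s_1+s_2=0$, and their restrictions are given by \eqref{eq:hooks}.
\end{theorem}
\begin{proof}
Let $C=\BP^1$, let $k\geq0$ be even, and put $z_c=(-1)^{1+\eta_c}q$. By Proposition \ref{prop:limit}, the coefficients of $\sZ_\lambda$ are regular along $\hbar=0$, and
\[
\sZ_\lambda|_{\hbar=0}=\sum_\bn\sm_\bn\prod_cz_c^{N_c}.
\]
By Proposition \ref{prop:zero}, Lemma \ref{lem:deform} and (V1), this is the series of Proposition \ref{prop:general}. If $(\alpha,\beta)$ corresponds to $\Box$ under Lemma \ref{lem:young}(i), then $\eta_\alpha+\dots+\eta_{\beta-1}=\varepsilon_\beta-\varepsilon_\alpha=-1$. So $z_\alpha\cdots z_{\beta-1}=-(-q)^{h(\Box)}$, and
\begin{equation}\label{eq:final}
\sZ_\lambda|_{\hbar=0}=\prod_{\Box\in\lambda}\bigl(1-(-q)^{h(\Box)}\bigr)^{k}.
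\end{equation}

Take logarithms for $(k_1,k_2)=(0,0)$, $(2,0)$ and $(0,2)$. Theorem \ref{thm:universal} shows that $\mathsf a_\lambda,\mathsf b_\lambda,\mathsf c_\lambda$ are regular along $\hbar=0$, where
\[
\mathsf a_\lambda=0,\qquad \mathsf b_\lambda=\mathsf c_\lambda=\sum_{\Box\in\lambda}\log\bigl(1-(-q)^{h(\Box)}\bigr).
\]
At $\hbar=0$ we also have $w=hs_1$ and $w'=-hs_1$. The factors attached to a box in \eqref{eq:ABC} thus become $-h^2s_1^2$, $(-1)^l/(hs_1)$ and $(-1)^a/(-hs_1)$. Since $\sum l=n(\lambda)$ and $\sum a=n(\overline\lambda)$, this gives \eqref{eq:hooks}.
\end{proof}

Theorems \ref{thm:universal} and \ref{thm:antidiagonal} together prove Theorem \ref{thm:main}.

\begin{remark}
The sum over $\bn$ in Proposition \ref{prop:zero} is essential. Take $\lambda=(2,2)$ and all $n_\Box=1$. Then $C^{[\bn]}=C$ and $\RR\pi_*\Theta_0^\mov=T_C\sL^{-1}-\sL-\sL^2$, so $\sm_\bn=-2(k+2-2g)$. For $X=\BP^1\times\BC^2$ this is $-4$, although \eqref{eq:final} equals $1$.

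The termwise evaluations in Section 7 of the 2021 preprint version of \cite{Mon} should therefore be read after summation over all $\bn$ of given shape and size. They are obtained by setting $\hbar=0$ before the weight of the auxiliary action on $\BP^1$ is set to zero, and for a single $\bn$ these two specializations need not commute. The summed statements follow from \eqref{eq:leading} and Theorem \ref{thm:antidiagonal}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{Bis} I.~Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math. J. \textbf{88} (1997), 305--325.

\bibitem{BP} J.~Bryan and R.~Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. \textbf{21} (2008), 101--136.

\bibitem{DS} H.~Dinkins and A.~Smirnov, \emph{Quasimaps to zero-dimensional $A_\infty$-quiver varieties}, Int. Math. Res. Not. IMRN (2022), arXiv:1912.04834.

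\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem{Fog} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{Gro} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and vertex operators}, Math. Res. Lett. \textbf{3} (1996), 275--291.

\bibitem{KT} M.~Kool and R.~P.~Thomas, \emph{Stable pairs with descendents on local surfaces I: the vertical component}, Pure Appl. Math. Q. \textbf{13} (2017), 581--638.

\bibitem{Li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006), 2117--2171.

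\bibitem{MPT} D.~Maulik, R.~Pandharipande and R.~P.~Thomas, \emph{Curves on $K3$ surfaces and modular forms}, J. Topol. \textbf{3} (2010), 937--996.

\bibitem{Mon} S.~Monavari, \emph{Double nested Hilbert schemes and the local stable pairs theory of curves}, Compos. Math. \textbf{158} (2022), 1799--1849.

\bibitem{Mon2} S.~Monavari, \emph{The refined local Donaldson--Thomas theory of curves}, arXiv:2506.14359.

\bibitem{Nak} H.~Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces}, University Lecture Series 18, Amer. Math. Soc., 1999.

\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{The local Donaldson--Thomas theory of curves}, Geom. Topol. \textbf{14} (2010), 1503--1567.

\bibitem{OR} A.~Okounkov and N.~Reshetikhin, \emph{Correlation function of Schur process with application to local geometry of a random 3-dimensional Young diagram}, J. Amer. Math. Soc. \textbf{16} (2003), 581--603.

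\bibitem{PT} R.~Pandharipande and R.~P.~Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009), 407--447.

\bibitem{Ran} Z.~Ran, \emph{Tautological module and intersection theory on Hilbert schemes of nodal curves}, arXiv:0905.2229.

\bibitem{Ren} J.~V.~Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. \textbf{21} (2017), 253--314.

\bibitem{Sch} M.~Schimpf, \emph{Stable pairs on local curves and Bethe roots}, arXiv:2409.09508.

\bibitem{Sie} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 341--358.

\bibitem{Sta} R.~P.~Stanley, \emph{Enumerative combinatorics, Vol.~2}, Cambridge Univ. Press, 1999.

\end{thebibliography}
\end{document}
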